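# Ciesielski's isomorphism along arbitrary partitions: construction and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Ciesielski isomorphism along every refining sequence of partitions with vanishing mesh. For each $\alpha\in(0,1)$, the $\alpha$-Hölder functions are identified with bounded sequences, and the $n$-th coefficient is computed from the first $n+1$ samples. The distortion is at most $C/(1-\alpha)$ with an absolute constant $C$, and this order is optimal. We also determine when the usual Schauder coefficients give such an isomorphism. This happens exactly when $\alpha$ exceeds a dimension attached to the partition sequence, which can take any value in $[0,1]$ and equals $1$ for independent uniform sampling times.

## 1. Introduction

A path is usually known only at a growing set of sampling times, and its Hölder regularity has to be read from those values. For dyadic times, Ciesielski [2] showed that a continuous function is $\alpha$-Hölder exactly when its rescaled Schauder coefficients are bounded. Bayraktar, Das and Kim [1, Theorem 3.4] carried this over to the Schauder system of Cont and Das [4] along a refining partition sequence $\pi=(\pi^m)$:

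$$
x\in C^\alpha\quad\Longleftrightarrow\quad \sup_{m,k}\,|\theta_{m,k}|\,|\pi^{m+1}|^{\frac12-\alpha}<\infty. \tag{1.1}
$$

They assume that $\pi$ is *balanced* (the intervals of each $\pi^m$ have uniformly comparable lengths) and *complete refining* (the mesh ratios $|\pi^m|/|\pi^{m+1}|$ stay in a compact subset of $(1,\infty)$). Their constants depend on $\pi$ and are of order $1/(\alpha(1-\alpha))$. Later work [3, 6, 7] quotes this as the non-uniform version of Ciesielski's theorem. The assumptions exclude simple schemes, such as cutting every interval in the ratio $2:3$ or adding one random time after another.

We first find how far the Schauder coefficients can go. Link each new partition point to the nearest earlier one. Along every refining sequence, the Hölder seminorm is equivalent to a supremum of sums of coefficients over the resulting chains (Theorem 3.2). The sizes of the individual coefficients, with suitable weights, characterize $C^\alpha$ if and only if $\alpha>\dim(\pi)$, where $\dim(\pi)\in[0,1]$ is defined from the chains (Theorem 3.3). This identifies all pairs $(\pi,\alpha)$ for which (1.1) is true (Corollary 3.4). For random sampling times, no weights work for any exponent.

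Our main result removes this obstruction by changing the coefficients (Theorem 4.2). Let $t_0,t_1,\dots$ be the partition points in order of appearance. With no further assumption on $\pi$, we construct a linear bijection $\Lambda$ from the $\alpha$-Hölder functions vanishing at $0$ onto $\ell^\infty$ such that $(\Lambda x)_n$ uses only $x(t_0),\dots,x(t_n)$ and

$$
\frac1{15}\|\Lambda x\|_\infty\le\|x\|_\alpha\le\frac{C}{1-\alpha}\|\Lambda x\|_\infty .
$$

Here $C$ is absolute. The factor $1/(1-\alpha)$ is necessary already for dyadic partitions, and there no such map exists for $\alpha=1$ (Theorem 4.5).

Several earlier results are related. Gevorkyan and Kamont [9] characterize Hölder spaces along regular quasi-dyadic partitions by Franklin coefficients, which are integrals rather than combinations of samples. Jonsson [11] studies interpolating bases along regular triangulations. A chain condition of the same shape as ours governs Bernstein inequalities in the work of Gulgowski, Kamont and Passenbrunner [10]. Hölder spaces are known to be isomorphic to $\ell^\infty$ in great generality [13, Theorem 8.49], [8], but those isomorphisms do not respect a prescribed order of sampling. The idea of comparing a Hölder metric with an ultrametric is used by Gartland [8], and the ultrametric case is treated by Cúth and Doucha [5]. Our lower bound combines Rudin's averaging of projections [12] with the classical failure of unconditionality of the Haar system in $L^1$.

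Section 2 introduces nodes, chains and $\dim(\pi)$. Section 3 treats the Schauder coefficients. Section 4 constructs $\Lambda$ and proves optimality. Section 5 gives examples, and Section 6 concludes.

## 2. Schauder representation along an arbitrary partition sequence

### 2.1. Partitions and nodes

Throughout, $\{0,T\}=\pi^0\subset\pi^1\subset\cdots$ are finite partitions of $[0,T]$ whose mesh $|\pi^m|$ tends to $0$. Nothing else is assumed.

Put $t_0=0$ and $t_1=T$. List the points of $\pi^1\setminus\pi^0$, then those of $\pi^2\setminus\pi^1$, and so on, each level from right to left. This gives the *nodes* $t_0,t_1,t_2,\dots$. Every dense sequence of distinct points beginning with $0,T$ arises in this way, by adding one point per level.

A *gap* is a closed interval between neighbouring points of $\{t_0,\dots,t_n\}$ for some $n\ge1$. For $n\ge2$, let $I_n$ be the gap of $\{t_0,\dots,t_{n-1}\}$ containing $t_n$. Its endpoint nearer to $t_n$ (the left one in a tie) is the *parent* $t_{p(n)}$, and the other endpoint is $t_{q(n)}$. Set

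$$
g_n=|I_n|,\qquad \delta_n=|t_n-t_{p(n)}|\le g_n/2 .
$$

The node $t_n$ cuts $I_n$ into a *short part*, between $t_{p(n)}$ and $t_n$, and a *long part*. We also set $p(1)=0$ and $\delta_1=T$.

### 2.2. Schauder coefficients

Let $d_1(x)=x(T)-x(0)$ and, for $n\ge2$,

$$
d_n(x)=x(t_n)-x(t_{p(n)})-\frac{\delta_n}{g_n}\big(x(t_{q(n)})-x(t_{p(n)})\big).
$$

This is the coefficient of the hat function of height $1$ supported on $I_n$ with peak at $t_n$. With our ordering, the coefficients $\theta_{m,k}$ of [1, 4] are the numbers

$$
\theta_n=\Big(\frac{g_n}{\delta_n(g_n-\delta_n)}\Big)^{1/2}d_n,\qquad t_n\in\pi^{m+1}\setminus\pi^m .
$$

Putting $\theta_1=T^{-1/2}d_1$, we have for all $n\geq1$

$$
|d_n|\le\delta_n^{1/2}|\theta_n|\le\sqrt2\,|d_n|. \tag{2.1}
$$

We write $\|x\|_\alpha=\sup_{s\ne t}|x(t)-x(s)|/|t-s|^\alpha$, the supremum being over the domain of $x$. Let $C^\alpha$ be the space of real functions on $[0,T]$ with $\|x\|_\alpha<\infty$, and let $C_0^\alpha=\{x\in C^\alpha:x(0)=0\}$. An $\alpha$-Hölder function on the nodes extends uniquely to an element of $C^\alpha$ with the same seminorm.

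### 2.3. Chains and the dimension of a partition sequence

**Definition 2.1 (Chain).** A *chain* is a sequence $(n_0,\dots,n_k)$, $k\ge1$, with $p(n_j)=n_{j-1}$ for $1\le j\le k$. Its *steps* are $\delta_{n_1},\dots,\delta_{n_k}$, and its *length* $L$ is their sum. For a real sequence $d=(d_n)_{n\ge1}$, put

$$
[d]_\alpha=\sup_{\text{chains}}L^{-\alpha}\Big|\sum_{j=1}^kd_{n_j}\Big|.
$$

**Lemma 2.2.**

(i) If $n_1\ge2$, then $g_{n_{j+1}}\le g_{n_j}-\delta_{n_j}$ for $1\le j<k$, and $L\le g_{n_1}$.

(ii) Every node in the interior of a gap $J$ is the end of a chain of length at most $|J|$ that starts at an endpoint of $J$.

*Proof.* The gap $I_{n_{j+1}}$ has $t_{n_j}$ as an endpoint, so it lies in one of the two parts of $I_{n_j}$. This gives the first inequality. Summing it, and using $\delta_{n_k}\le g_{n_k}$, gives the second.

If $t_n$ is interior to $J$, then $I_n\subset J$. Hence following parents from $t_n$ leads to an endpoint of $J$, and (i) bounds the length. ∎

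**Definition 2.3 (Dimension).** For $s\in(0,1]$, let

$$
\Gamma_s=\sup_{\text{chains}}\sum_{j=1}^k\Big(\frac{\delta_{n_j}}{L}\Big)^s,\qquad \dim(\pi)=\inf\{s:\Gamma_s<\infty\}.
$$

The function $s\mapsto\Gamma_s$ is non-increasing, and $\Gamma_1=1$.

**Lemma 2.4.** For $\alpha\in(0,1)$, we have $\Gamma_\alpha<\infty$ if and only if $\alpha>\dim(\pi)$.

*Proof.* It suffices to show that $\Gamma:=\Gamma_\alpha<\infty$ implies $\Gamma_s<\infty$ for some $s<\alpha$. Take a chain with steps $h_j$ and length $L$, and let $r>0$. Cut each maximal run of steps $\le r$ into subchains of length at most $2r$, all but the last of length greater than $r$. The total number of subchains is at most $1+\sum_j\min(1,h_j/r)$. Therefore

$$
\sum_{h_j\le r}h_j^\alpha\le2\Gamma r^\alpha\Big(1+\sum_j\min(1,h_j/r)\Big).
$$

For $0<s<\alpha$, multiply by $r^{s-\alpha-1}$ and integrate over $(0,L)$. This gives

$$
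\frac1{\alpha-s}\Big(\sum_jh_j^s-\Gamma L^s\Big)\le2\Gamma\Big(\frac{L^s}{s}+\frac1{s(1-s)}\sum_jh_j^s\Big).
$$

If $\alpha-s\le s(1-s)/(4\Gamma)$, the last sum can be absorbed on the left, and $\Gamma_s\le3\Gamma$. ∎

## 3. Hölder exponent and Schauder coefficients

We begin with an estimate for a damped version of the coefficients. The damping will keep the constants of Section 4 bounded as $\alpha\to0$.

For $0<\kappa\le1$, put $d_1^\kappa=d_1$ and, for $n\ge2$,

$$
d_n^\kappa(x)=x(t_n)-x(t_{p(n)})-w_n\big(x(t_{q(n)})-x(t_{p(n)})\big),\qquad w_n=1-\Big(1-\frac{\delta_n}{g_n}\Big)^\kappa .
$$

Thus $d_n^1=d_n$. Since $\delta_n/g_n\le1/2$, we have

$$
w_n\le\min(1,2\kappa)\,\delta_n/g_n. \tag{3.1}
$$

**Proposition 3.1.** Let $0<\alpha<\kappa\le1$ and $A=\kappa/(\kappa-\alpha)$. Every function $x$ on the nodes satisfies

$$
[d^\kappa(x)]_\alpha\le\Big(1+\frac{2\kappa}\alpha\Big)\|x\|_\alpha,\qquad \|x\|_\alpha\le104\,A\,\frac\kappa\alpha\,[d^\kappa(x)]_\alpha .
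$$

*Proof.* Write $d_n$ for $d_n^\kappa(x)$. For a gap $J=[u,u']$, put $\sigma(J)=x(u')-x(u)$ and $\varphi(J)=|\sigma(J)|/|J|^\alpha$. Let $S=\sup_J\varphi(J)$.

*Step 1: increments along chains.* Given a chain, let $L_j=\sum_{i\ge j}\delta_{n_i}$. If $n_j\ge2$, then $g_{n_j}\ge L_j$ by Lemma 2.2. By (3.1) and concavity,

$$
w_{n_j}g_{n_j}^\alpha\le2\kappa\,\delta_{n_j}L_j^{\alpha-1}\le\frac{2\kappa}\alpha\big(L_j^\alpha-L_{j+1}^\alpha\big).
$$

Summing the definition of $d_{n_j}$ over $j$, we obtain

$$
\Big|x(t_{n_k})-x(t_{n_0})-\sum_{j=1}^kd_{n_j}\Big|\le\frac{2\kappa}\alpha\,S\,L^\alpha. \tag{3.2}
$$

Since $S\le\|x\|_\alpha$ and $|t_{n_k}-t_{n_0}|\le L$, the first inequality follows. For the second we may assume, by homogeneity, that $[d]_\alpha\le1$.

*Step 2: increments over gaps.* We prove, by induction on the order in which gaps appear, that $\varphi(J)\le6A$ for every gap, and that $\varphi(J)\le6A-2$ if $J$ is $[0,T]$ or a short part. For $[0,T]$ this follows from $|d_1|\le T^\alpha$.

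Let $\eta_n=1$ if the parent of $t_n$ lies to its left, and $\eta_n=-1$ otherwise. The short and long parts of $I_n$ have increments

$$
w_n\sigma(I_n)+\eta_nd_n\qquad\text{and}\qquad(1-w_n)\sigma(I_n)-\eta_nd_n, \tag{3.3}
$$

respectively. If $J$ is the short part, then (3.1), $2^{\alpha-1}\le1-(1-\alpha)/2$ and $A(1-\alpha)\ge1$ give

$$
\varphi(J)\le(\delta_n/g_n)^{1-\alpha}\,6A+1\le6A-2 .
$$

If $J$ is a long part, write $J_0\supset\dots\supset J_k=J$, where $J_0$ is $[0,T]$ or a short part, and $J_j$ is the long part of $J_{j-1}=I_{n_j}$. Put $G_j=|J_j|$ and $E_j=\sum_{i>j}\eta_{n_i}d_{n_i}$.

The nodes $t_{n_i}$ with $i>j$ and $\eta_{n_i}=1$ are successive left endpoints. Together with the left endpoint of $J_j$, they form a chain of length at most $G_j$. The same holds on the right, so $|E_j|\le2G_j^\alpha$.

Since $1-w_{n_j}=(G_j/G_{j-1})^\kappa$, formula (3.3) and summation by parts give

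$$
\frac{\sigma(J_k)}{G_k^\kappa}=\frac{\sigma(J_0)-E_0}{G_0^\kappa}-\sum_{j=1}^kE_{j-1}\big(G_j^{-\kappa}-G_{j-1}^{-\kappa}\big).
$$

Moreover, $G_{j-1}\le2G_j$ implies

$$
G_{j-1}^\alpha\big(G_j^{-\kappa}-G_{j-1}^{-\kappa}\big)\le2\int_{G_j}^{G_{j-1}}\kappa u^{\alpha-\kappa-1}\,du=2A\big(G_j^{\alpha-\kappa}-G_{j-1}^{\alpha-\kappa}\big).
$$

With $\vartheta=(G_k/G_0)^{\kappa-\alpha}\in(0,1]$, we conclude that

$$
\varphi(J)\le\vartheta\,\big(\varphi(J_0)+2\big)+(1-\vartheta)\,4A\le6A .
$$

This completes the induction.

Put $H=13A\kappa/\alpha$. Then $S\le H/2$, and (3.2) shows that every chain satisfies

$$
|x(t_{n_k})-x(t_{n_0})|\le HL^\alpha. \tag{3.4}
$$

*Step 3: arbitrary pairs.* Let $s<t$ be nodes with $(s,t)\ne(0,T)$; the excluded pair is covered by Step 2. Let $c$ be the node of smallest index in $[s,t]$. We show that $|x(t)-x(c)|\le4H(t-c)^\alpha$.

Assume $t>c$. Starting from $t$, pass repeatedly to the left endpoint of the gap in which the current node was inserted. Since $c$ precedes all nodes in $(c,t]$, this produces nodes $c=u_0<u_1<\dots<u_k=t$.

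If $u_{j-1}$ is the parent of $u_j$ for every $j$, then (3.4) applies with $L=t-c$. Otherwise, let $j$ be the first index for which this fails, and let $I$ be the gap in which $u_j$ was inserted. Its left endpoint is $u_{j-1}$, its interior contains $t$, and

$$
|I|\le2(u_j-u_{j-1})\le2(t-c).
$$

Lemma 2.2(ii) and (3.4) give

$$
|x(t)-x(u_{j-1})|\le(H+S)|I|^\alpha\le3H(t-c)^\alpha .
$$

Also $|x(u_{j-1})-x(c)|\le H(t-c)^\alpha$ by (3.4), which proves the claim. The mirror argument bounds $|x(c)-x(s)|$, so $\|x\|_\alpha\le8H$. ∎

### 3.1. Characterization of Hölder continuity

Taking $\kappa=1$ gives a characterization valid along every $\pi$.

**Theorem 3.2 (Hölder seminorm and chain sums).** For every $\alpha\in(0,1)$ and every continuous $x$,

$$
\frac\alpha3\,[d(x)]_\alpha\le\|x\|_\alpha\le\frac{104}{\alpha(1-\alpha)}\,[d(x)]_\alpha .
$$

The next result decides when chain sums can be replaced by single coefficients.

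**Theorem 3.3 (Sharp range of the Schauder characterization).** Let $\alpha\in(0,1)$ and $\omega_n>0$. The following are equivalent.

(i) A continuous function $x$ belongs to $C^\alpha$ if and only if $\sup_n\omega_n|\theta_n(x)|<\infty$.

(ii) $\alpha>\dim(\pi)$, and $\omega_n\delta_n^{\alpha-1/2}$ is bounded away from $0$ and $\infty$.

If $\alpha>\dim(\pi)$, then

$$
\frac{\alpha(1-\alpha)}{104\,\Gamma_\alpha}\|x\|_\alpha\le\sup_n\delta_n^{\frac12-\alpha}|\theta_n(x)|\le2\sqrt2\,\|x\|_\alpha. \tag{3.5}
$$

*Proof.* The definitions give $|d_n|\le2\delta_n^\alpha\|x\|_\alpha$ and $[d]_\alpha\le\Gamma_\alpha\sup_n\delta_n^{-\alpha}|d_n|$. Together with (2.1), Lemma 2.4 and Theorem 3.2, these prove (3.5). Hence (ii) implies (i).

Assume (i), and put $\omega_n'=\omega_n\delta_n^{-1/2}$. By (2.1), the space $C_0^\alpha$ is also complete under the norm $\|x\|_\infty+\sup_n\omega_n'|d_n(x)|$. The closed graph theorem gives a constant $C$ such that, on $C_0^\alpha$,

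$$
\sup_n\omega_n'|d_n(x)|\le C\|x\|_\alpha,\qquad\|x\|_\alpha\le C\Big(\|x\|_\infty+\sup_n\omega_n'|d_n(x)|\Big).
$$

The function $(\delta_n^\alpha-|t-t_n|^\alpha)_+$ has seminorm at most $1$ and $n$-th coefficient $d_n=\delta_n^\alpha$. Hence $\omega_n'\le C\delta_n^{-\alpha}$.

Choose $N$ so that the mesh $\mu$ of $\{t_0,\dots,t_N\}$ satisfies $C\mu^\alpha\le1/2$. If $x\in C^\alpha$ vanishes at $t_0,\dots,t_N$, then $\|x\|_\infty\le\mu^\alpha\|x\|_\alpha$, and so

$$
\|x\|_\alpha\le2C\sup_n\omega_n'|d_n(x)|. \tag{3.6}
$$

Applied to the $n$-th hat function, this gives $\delta_n^{-\alpha}\le2C\omega_n'$ for $n>N$. The condition on the weights follows.

Now take a chain with $n_1>N$. Let $x$ be the finite sum of hat functions with $d_{n_j}=\delta_{n_j}^\alpha$ for $1\le j\le k$ and all other coefficients zero. Theorem 3.2 and (3.6) yield

$$
\sum_j\delta_{n_j}^\alpha\le\frac{6C^2}{\alpha}L^\alpha .
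$$

An arbitrary chain has at most $N$ steps of index $\le N$, so $\Gamma_\alpha\le N+6C^2/\alpha$. Lemma 2.4 finishes the proof. ∎

**Corollary 3.4.** The equivalence (1.1) holds for all continuous $x$ if and only if $\alpha>\dim(\pi)$ and, when $\alpha\ne1/2$,

$$
\inf\big\{\delta_n/|\pi^{m+1}|:\ m\ge0,\ t_n\in\pi^{m+1}\setminus\pi^m\big\}>0 .
$$

*Proof.* Apply Theorem 3.3 with $\omega_n=|\pi^{m+1}|^{1/2-\alpha}$. The right endpoint of $I_n$ is a neighbour of $t_n$ in $\pi^{m+1}$, so $\delta_n\le|\pi^{m+1}|$ always holds. ∎

**Remark 3.5.** If $\pi$ is balanced and complete refining, then $\delta_n$ is comparable to $|\pi^{m+1}|$, and each interval of $\pi^m$ receives boundedly many new points. A chain therefore has boundedly many steps on each level, and their sizes decay geometrically with the level. Thus $\dim(\pi)=0$, and we recover the equivalence in [1, Theorem 3.4].

### 3.2. The critical Hölder exponent

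**Corollary 3.6.** For every continuous $x$, the exponent $\sup\{\alpha\in(0,1):x\in C^\alpha\}$, with $\sup\emptyset=0$, is the truncation to $[0,1]$ of

$$
\lim_{r\downarrow0}\ \inf_{\text{chains with }L\le r}\ \frac{\log\big|\sum_jd_{n_j}(x)\big|}{\log L}.
$$

*Proof.* If $x\in C^\alpha$, the limit is at least $\alpha$ by Theorem 3.2.

Conversely, suppose that the limit exceeds $\alpha\in(0,1)$. Then $|\sum_jd_{n_j}|\le L^\alpha$ for all chains of length at most some $r>0$. Every chain has length at most $2T$, by Lemma 2.2. As in Lemma 2.4, it splits into boundedly many chains of length at most $r$ and single steps. Since $|d_n|\le2\|x\|_\infty$, we obtain $[d]_\alpha<\infty$, and so $x\in C^\alpha$. ∎

## 4. Ciesielski's isomorphism along every partition sequence

**Definition 4.1 (Adapted isomorphism).** An isomorphism $\Lambda:C_0^\alpha\to\ell^\infty$ is *adapted* to $\pi$ if $(\Lambda x)_n$ depends only on $x(t_1),\dots,x(t_n)$ for every $n\geq1$. Its *distortion* is $\|\Lambda\|\,\|\Lambda^{-1}\|$.

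The first $n$ coefficients then define a linear surjection of $\mathbb R^n$ onto itself. Hence they also determine $x(t_1),\dots,x(t_n)$.

**Theorem 4.2 (Main theorem).** For every refining partition sequence $\pi$ with vanishing mesh and every $\alpha\in(0,1)$, there is an adapted isomorphism $\Lambda:C_0^\alpha\to\ell^\infty$ with

$$
\frac1{15}\|\Lambda x\|_\infty\le\|x\|_\alpha\le\frac{2\cdot10^6}{1-\alpha}\|\Lambda x\|_\infty .
$$

The formula for $(\Lambda x)_n$ depends only on $\alpha$ and $t_0,\dots,t_n$.

### 4.1. Points arriving from left to right

By Proposition 3.1, it remains to handle a single chain. Different chains share initial segments, so the construction must not look ahead.

**Proposition 4.3.** Let $\alpha\in(0,1)$ and $0=a_0<a_1<\dots<a_k$. To $y=(y_0,\dots,y_k)$ with $y_0=0$ one can assign $\xi=(\xi_1,\dots,\xi_k)$ so that the following hold.

(i) $\xi_n$ is a linear combination of $y_1,\dots,y_n$ whose coefficients depend only on $\alpha,a_1,\dots,a_n$. The coefficient of $y_n$ is non-zero.

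(ii) With $\|y\|=\max_{i<j}|y_j-y_i|/(a_j-a_i)^\alpha$,

$$
\tfrac13\|\xi\|_\infty\le\|y\|\le3200\,\|\xi\|_\infty .
$$

*Proof.* We write $y$ as a sum of jumps, each followed by a ramp of the same sign. Replacing each ramp by its final value gives a sequence $v$ that is Hölder for a larger, tree-like distance. For that distance, suitable increments serve as coefficients.

Let $\beta=\min(\alpha,1-\alpha)$ and $M=\lceil2^{1/\beta}\rceil$. Then $2\le M^\beta\le9/4$. In particular $M^\alpha\ge2$ and $M^{1-\alpha}\ge2$, so for every $L>0$

$$
\sum_{\lambda\le L}\lambda^\alpha\le2L^\alpha,\qquad\sum_\lambda\lambda^\alpha\min(1,L/\lambda)\le4L^\alpha. \tag{4.1}
$$

Here and below, $\lambda$ runs over the integer powers of $M$.

A *cell* is an interval $[i\lambda,(i+1)\lambda)$ with $i\in\mathbb Z$. Its *children* are its $M$ subcells of length $\lambda/M$. The *first index* of a cell is the least $j$ for which it contains $a_j$, if there is one.

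Let $h_n=a_n-a_{n-1}$. Let $Q_n$ be the smallest cell containing $a_{n-1}$ and $a_n$, and put $\ell_n=|Q_n|/M$. Then $n$ is the first index of a cell of length $\ell_n$. Consequently, for all $t$ and $\lambda$,

$$
\#\{n:\ \ell_n=\lambda,\ a_n\in(t-\lambda,t]\}\le2. \tag{4.2}
$$

For $i<j$, define

$$
\rho(i,j)=\max\Big(a_j-a_i,\ \max_{i<n\le j}\ell_n\Big).
$$

*Step 1: definition of $\xi$.* Let $R_n(t)=\min\big(1,(t-a_n)_+/\ell_n\big)$. Define $\gamma_1,\dots,\gamma_k$ recursively by the first formula below, and $v$ by the second, with $v_0=0$:

$$
y_j=\sum_{n\le j}\gamma_n\Big(h_n^\alpha+\tfrac1{16}\ell_n^\alpha R_n(a_j)\Big),\qquad v_j=\sum_{n\le j}\gamma_n\Big(h_n^\alpha+\tfrac1{16}\ell_n^\alpha\Big).
$$

If $\alpha\le1/2$, let $r(n)$ be the first index of $Q_n$. If $\alpha>1/2$, let $r(n)$ be the first index of the child of $Q_n$ containing $a_{n-1}$. In both cases $r(n)<n$. Set

$$
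\xi_n=\frac{v_n-v_{r(n)}}{\rho(r(n),n)^\alpha}.
$$

Each of the maps $y\mapsto\gamma\mapsto v\mapsto\xi$ is triangular with non-zero diagonal, and its $n$-th row involves only $\alpha,a_1,\dots,a_n$. This proves (i).

Put $N=\max_{i<j}|v_j-v_i|/\rho(i,j)^\alpha$. Clearly $\|\xi\|_\infty\le N$.

*Step 2: $N\le3\|y\|$ and $\|y\|\le58N$.* For $i<j$, (4.1) and (4.2) give

$$
\sum_{n\le i}\ell_n^\alpha\big(R_n(a_j)-R_n(a_i)\big)\le8(a_j-a_i)^\alpha,\qquad
\sum_{i<n\le j}\ell_n^\alpha\big(1-R_n(a_j)\big)\le4\rho(i,j)^\alpha .
$$

Indeed, only indices with $a_n\in(a_i-\ell_n,a_i]$ contribute to the first sum, and only those with $a_n\in(a_j-\ell_n,a_j]$ to the second. Since $R_j(a_j)=0$, it follows that

$$
|y_j-y_{j-1}-\gamma_jh_j^\alpha|\le\tfrac12\|\gamma\|_\infty h_j^\alpha, \tag{4.3}
$$

$$
|(v_j-v_i)-(y_j-y_i)|\le\|\gamma\|_\infty\,\rho(i,j)^\alpha. \tag{4.4}
$$

By (4.3), $\|\gamma\|_\infty\le2\|y\|$. Then (4.4) gives $N\le3\|y\|$.

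Conversely,

$$
|\gamma_n|\big(h_n^\alpha+\tfrac1{16}\ell_n^\alpha\big)=|v_n-v_{n-1}|\le N\max(h_n,\ell_n)^\alpha,
$$

so $\|\gamma\|_\infty\le16N$. Hence (4.3) and (4.4) imply

$$
|y_n-y_{n-1}|\le24Nh_n^\alpha,\qquad|y_j-y_i|\le17N\rho(i,j)^\alpha. \tag{4.5}
$$

Fix $i<j$, put $L=a_j-a_i$, and let $\lambda$ be the least power of $M$ exceeding $L$. If $\ell_n>L$, then $(a_{n-1},a_n]$ contains a multiple of $\lambda$. Thus at most one $n\in(i,j]$ has $\ell_n>L$.

If there is none, then $\rho(i,j)=L$. If there is one, apply (4.5) to the pairs $(i,n-1)$, $(n-1,n)$ and $(n,j)$, omitting trivial pairs. In both cases $|y_j-y_i|\le(17+24+17)NL^\alpha$.

*Step 3: $N\le54\|\xi\|_\infty$.* We may assume $\|\xi\|_\infty\le1$. Let $m<n$ be the first indices of two children of a cell $Q$ of length $M\lambda$. Then $Q_n=Q$ and $\lambda\le\rho(m,n)\le|Q|$. We claim that

$$
|v_n-v_m|\le9\rho(m,n)^\alpha. \tag{4.6}
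$$

If $\alpha\le1/2$, both $v_m$ and $v_n$ are within $|Q|^\alpha$ of the value of $v$ at the first index of $Q$. Hence $|v_n-v_m|\le2M^\beta\lambda^\alpha$, and (4.6) follows.

If $\alpha>1/2$, let $b\lambda$ be the distance between the left endpoints of the two children, so that $1\le b<M$. When no child between them contains a point, we have $r(n)=m$ and $\rho(m,n)\le2b\lambda$. Hence

$$
|v_n-v_m|\le2b\lambda^\alpha .
$$

By addition, this bound holds for any two occupied children. Since $b\lambda\le2\rho(m,n)$, its right side is at most $2b^{1-\alpha}(2\rho(m,n))^\alpha\le4M^\beta\rho(m,n)^\alpha$. This proves (4.6).

Next let $a_j$ lie in a cell $Q$ with first index $f$. Descend through the subcells of $Q$ containing $a_j$. Their first indices start at $f$ and eventually equal $j$. Applying (4.6) at each change, and then (4.1), we obtain

$$
|v_j-v_f|\le18|Q|^\alpha. \tag{4.7}
$$

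Finally, let $i<j$, and let $M\lambda$ be the length of the smallest cell containing $a_i$ and $a_j$. Let $m$ and $n$ be the first indices of its children containing $a_i$ and $a_j$. Then $\lambda\le\rho(i,j)$ and $\rho(m,n)\le2\rho(i,j)$. Applying (4.7) in the two children, and (4.6) between them, gives

$$
|v_j-v_i|\le54\rho(i,j)^\alpha .
$$

Since $58\cdot54\le3200$, Steps 1–3 prove (ii). ∎

### 4.2. Construction of the isomorphism

*Proof of Theorem 4.2.* Take $\kappa=2\alpha/(1+\alpha)$. Then $\kappa/\alpha\le2$ and $A=2/(1-\alpha)$. Let $x$ be any function on the nodes with $x(0)=0$, and put $d=d^\kappa(x)$. Proposition 3.1 gives

$$
[d]_\alpha\le5\|x\|_\alpha,\qquad\|x\|_\alpha\le\frac{416}{1-\alpha}[d]_\alpha. \tag{4.8}
$$

For each $n\ge1$ there is a unique chain $(n_0,\dots,n_k)$ with $n_0=0$ and $n_k=n$. Apply Proposition 4.3 to

$$
a_j=\sum_{i=1}^j\delta_{n_i},\qquad y_j=\sum_{i=1}^jd_{n_i},
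$$

and define $(\Lambda x)_n=\xi_k$.

By Proposition 4.3(i), $\xi_j=(\Lambda x)_{n_j}$ for every $j\le k$. Every chain is a terminal segment of one starting at $0$, so $[d]_\alpha$ is the supremum of $\|y\|$ over $n$. Proposition 4.3(ii) therefore yields

$$
\tfrac13\|\Lambda x\|_\infty\le[d]_\alpha\le3200\,\|\Lambda x\|_\infty .
$$

Together with (4.8), this proves the stated bounds.

The number $(\Lambda x)_n$ is a linear combination of $x(t_1),\dots,x(t_n)$, determined by $\alpha,t_0,\dots,t_n$, in which $x(t_n)$ has a non-zero coefficient. Hence any bounded sequence can be inverted recursively to a function on the nodes. By the bounds just proved, this function is $\alpha$-Hölder, so it extends to an element of $C_0^\alpha$. Thus $\Lambda$ is onto. ∎

**Remark 4.4 (Interpolating expansion).** Let $f_n$ be the preimage under $\Lambda$ of the $n$-th unit vector. Then $f_n$ vanishes at $t_0,\dots,t_{n-1}$, and every $x\in C_0^\alpha$ satisfies

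$$
x=\sum_{n\ge1}(\Lambda x)_nf_n
$$

uniformly on $[0,T]$. Indeed, the remainder after $N$ terms vanishes at $t_0,\dots,t_N$, and its Hölder seminorm is bounded independently of $N$. So the partial sums interpolate $x$, as they do for the Schauder system.

### 4.3. Optimality

**Theorem 4.5 (Lower bound).** Let $\pi$ be the dyadic sequence on $[0,1]$. For $\alpha\in(0,1)$, every adapted isomorphism has distortion at least $\frac1{8(1-\alpha)}$. For $\alpha=1$, there is no adapted isomorphism.

*Proof.* Let $\alpha\in(0,1]$, let $\Lambda$ be adapted with distortion $D$, and fix $K\ge1$. Let $V$ be the space of continuous functions that vanish at $0$ and are linear on the intervals of $\pi^K$. Give $V$ the norm $\|x'\|_\infty$. Let $\Lambda_K:V\to\ell^\infty_{2^K}$ record the first $2^K$ coefficients.

We have $\|\Lambda_K\|\le\|\Lambda\|$. Given $\xi\in\ell^\infty_{2^K}$, the linear interpolant of $\Lambda^{-1}(\xi,0,0,\dots)$ along $\pi^K$ is a preimage of $\xi$. Its slope is at most $2^{K(1-\alpha)}\|\Lambda^{-1}\|\,\|\xi\|_\infty$. Hence $\Lambda_K$ is bijective, with distortion at most $2^{K(1-\alpha)}D$.

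Identify $x$ with $x'$, viewed through binary digits as a function on the group $(\mathbb Z/2\mathbb Z)^K$. Let $\mathbb E_m$ be conditional expectation given the first $m$ digits, with $\mathbb E_{-1}=0$. Knowing $x$ on $\pi^m$ is equivalent to knowing $\mathbb E_mx'$.

Let $P_m$ be the projection which, in the coordinates $\Lambda_K$, keeps the indices $2^{m-1}<n\le2^m$. Adaptedness gives

$$
P_m=P_m\mathbb E_m,\qquad\mathbb E_{m-1}P_m=0,\qquad\sum_{m=0}^KP_m=\mathrm{Id}.
$$

Also $\|\sum_m(-1)^mP_m\|\le2^{K(1-\alpha)}D$.

Average the conjugates of $P_m$ over all translations of the group. The averages $\bar P_m$ satisfy the same identities and the same bound. They are convolution operators, so they commute with every $\mathbb E_j$. Thus $\bar P_m=\bar P_m(\mathbb E_m-\mathbb E_{m-1})$. Since the $\bar P_m$ sum to the identity, it follows that $\bar P_m=\mathbb E_m-\mathbb E_{m-1}$.

The norm of $\sum_m(-1)^m(\mathbb E_m-\mathbb E_{m-1})$ on $L^\infty$ is the $L^1$ norm of its convolution kernel. For $0\le j<K$, consider the set where the first non-zero digit is in position $j+1$. It has measure $2^{-j-1}$, and there the kernel equals

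$$
1+\sum_{m=1}^j(-1)^m2^{m-1}+(-2)^j=\frac{2+4(-2)^j}{3}.
$$

This has modulus at least $2^j$. The norm is therefore at least $K/2$, and

$$
D\ge\tfrac12K\,2^{-K(1-\alpha)}.
$$

For $\alpha<1$, take $K=\lfloor1/(1-\alpha)\rfloor$. For $\alpha=1$, let $K\to\infty$. ∎

## 5. Examples

**Example 1 (Proportional splitting).** Suppose that $\delta_n\ge cg_n$ for all $n\ge2$ and some $c>0$. By Lemma 2.2, gaps shrink geometrically along chains, so $\dim(\pi)=0$ and (3.5) holds for all $\alpha\in(0,1)$.

This covers the sequence in [1, Example 6], which cuts every interval in the ratio $2:3$ and is not balanced. For that sequence, Corollary 3.4 shows that the mesh-weighted statement (1.1) holds only at $\alpha=1/2$.

**Example 2 (Every dimension occurs).** Let $T=1$, $s_0\in(0,1]$ and $\lambda=2^{-1/s_0}$. Let $F_m$ be the set of endpoints of the $m$-th generation intervals of the symmetric Cantor set with ratio $\lambda$. For $s_0=1$, this is the dyadic grid.

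At stage $m$, create $J_m=[2^{-m},2^{-m+1}]$ by bisection. Then insert, from left to right, a copy of $F_m$ scaled onto the left half of $J_m$. Finally, bisect all gaps in $[2^{-m},1]$.

Each copy of $F_m$ forms a chain. Every chain consists of at most one piece of such a copy, preceded and followed by geometrically decreasing steps. A piece of length $L$ has $O((L/r)^{s_0})$ steps of size between $r$ and $2r$. Hence $\Gamma_s<\infty$ for $s>s_0$.

If $s_0<1$, each of the $m$ generations of removed intervals contributes $(1-2\lambda)^{s_0}$ to the sum defining $\Gamma_{s_0}$, so $\Gamma_{s_0}=\infty$. If $s_0=1$, then $\Gamma_s\ge2^{m(1-s)}$ for all $m$. In both cases $\dim(\pi)=s_0$.

**Example 3 (Random sampling times).** Let $t_2,t_3,\dots$ be independent and uniform on $[0,T]$, added one at a time. Then $\dim(\pi)=1$ almost surely.

To see this, fix $N$ and condition on $t_0,\dots,t_n$. In each of the $n$ gaps, consider the next $N$ nodes falling there. With probability $(8N)^{-N}$, independently for different gaps, the $j$-th of them has relative position in $\big(\frac j{4N},\frac{2j+1}{8N}\big)$ for every $j\le N$. These nodes then form a chain with the left endpoint of the gap, and its steps differ by a factor of at most $3$.

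Letting $n\to\infty$ shows that, almost surely, $\Gamma_s\ge3^{-s}N^{1-s}$ for all $N$ and $s$. Thus no weighted supremum of Schauder coefficients characterizes $C^\alpha$ for any $\alpha\in(0,1)$. Theorems 3.2 and 4.2 still apply, with their deterministic constants.

## 6. Conclusion

Ciesielski's isomorphism needs no regularity of the sampling times. Along every refining sequence with vanishing mesh, Hölder continuity is equivalent to the boundedness of coefficients computed as the samples arrive. The worst-case distortion has exact order $1/(1-\alpha)$ on the whole range $0<\alpha<1$. The Schauder system itself has this boundedness characterization precisely when $\alpha>\dim(\pi)$.

We have not optimized the numerical constants, and the coefficients of Theorem 4.2 depend on $\alpha$. Our proof uses the order of the real line, and we leave open the corresponding statement for arbitrary nodes in $[0,1]^d$ with $d\ge2$.
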